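\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist{noitemsep,topsep=3pt,parsep=3pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\MPC}{\textsf{MPC}}
\DeclareMathOperator{\MSF}{MSF}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}.}

\title{\Large A Short Proof for Batch Dynamic Minimum Spanning Forests\\ in the Massively Parallel Computation Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nowicki and Onak showed that machines with strongly sublinear local memory $S$ can update a minimum spanning forest after $\Theta(S)$ edge insertions and deletions in $O(1)$ rounds. Earlier proofs combine a dynamic tree data structure with a substantial black box, a constant-round static algorithm for the linear memory regime.

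We give a short deterministic proof in which updates use nothing beyond sorting and prefix computations. The main simplification is a one-page argument that replaces the black box: after the endpoints of the edges are moved to suitable centers, three passes of plain filtering find the forest. The only data structure is an Euler tour stored as a word. We also obtain the companion result on 2-Edge Connected Components without randomness.
\end{abstract}

\section{Introduction.}

\subsection{The \MPC{} Model and Its Basic Operations.}
In the Massively Parallel Computation (\MPC) model~\cite{KSV}, machines alternate between local computation and communication. Each machine stores $O(S)$ words of $O(\log n)$ bits, and sends and receives $O(S)$ words per round. Our input is a simple graph with $n$ vertices and $m$ edges, whose weights fit in a word. We take $S=n^{\alpha}$ for a constant $0<\alpha\le 1$, and the total memory is $O(m+n)$.

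Sorting $O(m+n)$ records of $O(1)$ words takes $O(1/\alpha)$ rounds deterministically, and so does computing all prefixes of such a list under an associative operation~\cite{Goo,GSZ}. We call anything that costs $O(1/\alpha)$ rounds a \emph{step}. In particular, each of the following is a step.
\begin{itemize}
\item \emph{Aggregation and lookup.} Every record learns the minimum, maximum, or sum of the values that share its key, or reads a value stored under that key. (Sort by key and compute prefixes within each group, in both directions.)
\item \emph{Scanning.} Every record of a list learns how many marked records precede it, and which of them is the last.
\item \emph{Gathering.} If every key occurs $O(S)$ times, records with equal keys are brought to a common machine. (Sort, and send each group to the machine holding its first record.)
\end{itemize}

\subsection{Changing Graphs: Batch Updates.}\label{sec:problem}
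A \emph{batch} is a sequence of $k$ edge insertions and deletions. Let $G_x$ be the graph after the first $x$ of them, so that $G_0=G$ is the graph before the batch. We use the stronger of the two formulations of the \emph{Batch Dynamic Minimum Spanning Forest} problem in~\cite{NO}. The algorithm must output a list of changes to the forest and indices $y_1,\dots,y_k$ such that, for every $x$, the first $y_x$ changes produce a minimum spanning forest of $G_x$.

\subsection{Minimum Spanning Forests in \MPC.}
\paragraph{Static results}
For $\alpha<1$, the best known algorithms for general graphs take $O(\log n)$ rounds. With local memory $n^{1+\varepsilon}$, it suffices to \emph{filter} $O(1/\varepsilon)$ times, that is, to split the edges among machines and let each keep the minimum spanning forest of its share~\cite{LMSV}.

Linear local memory proved much harder. In the closely related Congested Clique model, the round complexity went from $O(\log\log n)$~\cite{Lot} to $O(\log\log\log n)$~\cite{Heg} and $O(\log^* n)$~\cite{GP}. Jurdzi\'nski and Nowicki~\cite{JN} reached $O(1)$ using graph sketches, and Nowicki~\cite{Now} did so deterministically. For unweighted spanning forests, random $k$-out sampling offers another route~\cite{HKTZZ,CC}.

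\paragraph{Dynamic results}
Italiano et al.~\cite{ILMP} treated single updates, and Dhulipala et al.~\cite{Dhu} treated batches of size $S^{1-\varepsilon}$ for connectivity. Nowicki and Onak~\cite{NO} and, independently, Gilbert and Li~\cite{GL} maintained an exact minimum spanning forest under batches of size $\Theta(S)$. Czumaj et al.~\cite{CMM} later studied batch updates with small total memory.

\subsection{Our Results.}
\paragraph{The Minimum Spanning Forest problem}
We reprove the main theorem of Nowicki and Onak \cite[Theorem~4.1]{NO}: a batch of $O(n^\alpha)$ updates can be processed in $O(1/\alpha)$ rounds (Theorem~\ref{thm:main}). Our algorithm is deterministic, and its preprocessing takes $O(\alpha^{-1}\log n)$ rounds, compared with $O(\alpha^{-2}\log n)$ in~\cite{NO}. Apart from the operations above and textbook properties of minimum spanning forests, we import only a classical PRAM algorithm, which is run once on the initial graph. In particular, we prove the static constant-round result instead of citing it (Theorem~\ref{thm:static}).

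\paragraph{The 2-Edge Connected Components problem}
The same data structure gives a deterministic version of \cite[Theorem~5.1]{NO}, with two prefix sums in place of random fingerprints (Theorem~\ref{thm:2ec}). The result of~\cite{NO} on maximal matchings is independent of these two, and we do not revisit it.

\subsection{Comparison with Other Proofs.}
Nowicki and Onak use top trees of large arity, with protocols for rebalancing, merging, and recursive queries. Gilbert and Li use Euler tours instead. Both papers find replacements for deleted edges by calling a static constant-round algorithm. The simplest complete earlier proof that we know is therefore that of Gilbert and Li, with Nowicki's algorithm~\cite{Now} as the static routine.

That routine splits vertices to bound degrees, applies Korhonen's sparsification~\cite{Kor}, and reduces the problem to many simultaneous connectivity instances~\cite{Heg}. It solves each instance by clustering and a further sparsification. Section~\ref{sec:static} replaces this chain by one clustering lemma, applied directly to the weighted graph, followed by filtering. It needs no vertex splitting, no partition-based sparsification, and no reduction to connectivity.

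To our knowledge this argument is new, but its ingredients have precedents. Lemma~\ref{lem:centers} is a weighted counterpart of the lemma of~\cite{JN,Now} that puts each vertex of degree $d$ in a cluster of more than $d$ vertices. Classes indexed by powers of two appear in Nowicki's connectivity algorithm, and the use of the several lightest edges at each vertex goes back to~\cite{Lot}. Selecting disjoint balls by radius is familiar from facility location~\cite{STA}.

The dynamic part streamlines known ideas. Euler tours come from~\cite{TV,HK} and were maintained in \MPC{} in~\cite{ILMP,GL,CMM}. Replaying a batch of tour operations on a small summary is due to Gilbert and Li. Lemma~\ref{lem:evict} is a form of their path decomposition and of the compressed path tree of Anderson et al.~\cite{ABT}, but we never construct the paths or their branching vertices: one scan and one aggregation suffice. Handling all intermediate graphs by first removing and then adding every updated edge follows Eppstein's offline algorithm~\cite{Epp}.

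\section{Minimum Spanning Forests on Few Vertices.}\label{sec:static}
We name an edge by the triple (weight, smaller endpoint, larger endpoint), and write $e<f$, or say that $e$ is \emph{lighter}, if its name is lexicographically smaller. An edge keeps its name when we move its endpoints, so auxiliary graphs may have loops and parallel edges. We identify graphs with their edge sets.

With this order, a graph $H$ has a unique minimum spanning forest $\MSF(H)$. It consists of the edges that are not the heaviest on any cycle. For a forest $K$, let $H/K$ be obtained from $H$ by replacing every endpoint with its component in $K$. We recall three textbook properties.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}[label=\rm(\alph*)]
\item $\MSF(H\cup H')=\MSF(\MSF(H)\cup H')$.
\item If $H'\subseteq H$, then $\MSF(H)\cap H'\subseteq\MSF(H')$.
\item If $K\subseteq\MSF(H)$, then $\MSF(H)=K\cup\MSF(H/K)$.
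\end{enumerate}
\end{fact}

For $\alpha=1$, the next theorem is the constant-round \MPC{} result of~\cite{JN,Now}.

\begin{theorem}\label{thm:static}
Let $H$ have $O(m+n)$ edges, and suppose that only $p=O(S)$ vertices are incident to its non-loop edges. Then $\MSF(H)$ can be computed deterministically in $O(1)$ steps.
\end{theorem}

The rest of this section is the proof. Discard loops, then isolated vertices, and keep only the lightest edge between each pair of vertices. Now $H$ is a simple graph on $p$ vertices.

\paragraph{Ranks and scales}
Let $e_1(u)<e_2(u)<\cdots$ be the edges at a vertex $u$. The \emph{rank} of an edge is the smaller of its positions in the lists of its two endpoints. At most $p$ edges have any given rank. The \emph{scale} of an edge is the power of two $s\in\{1,2,4,\dots\}$ such that its rank lies in $[s,2s)$. Let $V_s$ be the set of vertices of degree at least $s$. If $e$ has scale $s$, then each endpoint $u$ of $e$ satisfies
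\begin{equation}\label{eq:scale}
u\in V_s\qquad\text{and}\qquad e_s(u)\le e .
\end{equation}

\begin{lemma}\label{lem:centers}
For each scale $s$ there is a map $c_s\colon V_s\to V_s$, taking at most $p/s$ values, such that every $u\in V_s$ is connected to $c_s(u)$ by edges lighter than $e_s(u)$. All these maps can be computed together in $O(1)$ steps.
\end{lemma}

\begin{proof}
For $u\in V_s$, let the \emph{ball} $B_s(u)$ consist of $u$ and the other endpoints of $e_1(u),\dots,e_{s-1}(u)$. It has exactly $s$ vertices. Order $V_s$ by increasing $e_s(u)$, breaking ties by vertex name. Let $q_s(u)$ be the first vertex in this order whose ball meets $B_s(u)$. Since $u$ is itself a candidate, $q_s(u)$ equals or precedes $u$. Iterating $q_s$ from $u$ therefore reaches a fixed point, which we call $c_s(u)$.

Two distinct fixed points have disjoint balls, for otherwise the later one would not be fixed. Hence there are at most $p/s$ of them. The vertices $u$ and $q_s(u)$ are connected through a common vertex of their balls by at most two edges. These edges are lighter than $e_s(u)$, because $e_s(q_s(u))\le e_s(u)$. As $e_s$ never increases during the iteration, the same bound holds all the way to $c_s(u)$.

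To compute the maps, gather the edges at each vertex $u$. Create a record $(s,u,x,e_s(u))$ for every power of two $s\le\deg u$ and every $x\in B_s(u)$. This gives fewer than $2\deg u$ records for $u$. A minimum with key $(s,x)$ finds the first vertex whose ball contains $x$, and a minimum of these answers with key $(s,u)$ finds $q_s(u)$. Finally, for each $s$, gather the at most $p$ pairs $(u,q_s(u))$ and iterate locally.
\end{proof}

\paragraph{Moving the edges}
Form a graph $H'$ on the same vertices by moving each edge $uv$ of scale $s$ so that it joins $c_s(u)$ and $c_s(v)$. This takes $O(1)$ lookups. Edges keep their names, ranks, and scales.

We claim that $\MSF(H')=\MSF(H)$. Run Kruskal's algorithm on both graphs, and suppose that the two runs have the same partition into components just before an edge $e=uv$ of scale $s$. By Lemma~\ref{lem:centers} and~\eqref{eq:scale}, $u$ is connected to $c_s(u)$ in $H$ by edges lighter than $e$, so they lie in the same part. So do $v$ and $c_s(v)$. The runs thus make the same decision about $e$, and again have the same partition. The claim follows by induction.

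\paragraph{Filtering three times}
In $H'$, the edges of scale $s$ touch at most $p/s$ vertices, so any forest among them has at most $p/s$ edges. We make three passes over $H'$, each of which preserves $\MSF(H')$ by Fact~\ref{fact}(a).
\begin{enumerate}
\item For each rank, gather its at most $p$ edges and keep their minimum spanning forest.
\item For each scale $s$, gather the survivors of its $s$ ranks and keep their minimum spanning forest. At most $s\cdot p/s=p$ edges are gathered.
\item Gather all survivors and output their minimum spanning forest. At most $p+p/2+p/4+\dots\le 2p$ edges are gathered.
\end{enumerate}
Every group has $O(S)$ edges, so each pass is a step. This proves Theorem~\ref{thm:static}.\qed

\section{Euler Tours for the \MPC{} Model.}\label{sec:tours}
The \emph{sides} of an edge $e$ of a tree are the two trees left by its removal. A \emph{tour} of a tree is a cyclic word in which each vertex occurs once and each edge twice, with the following property: for every edge $e$, the two arcs between the copies of $e$ consist of the letters of the two sides of $e$.

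We store a forest by writing a tour of each tree from an arbitrary starting point. Each tour is named after one of its vertices, and each letter is a record holding this name and its position. Thus finding the component of a vertex is a lookup.

\subsection{Edit operations -- link and cut.}
\begin{lemma}\label{lem:edit}
A sequence of $O(S)$ links (adding an edge between two trees) and cuts (removing an edge) can be applied to a stored forest in $O(1)$ steps.
\end{lemma}

\begin{proof}
To link by $e=uv$, rotate the two tours to read $uX$ and $vY$, and form $e\,uX\,e\,vY$. The tour property is clear for $e$. For an edge $f$ in the old tree of $u$, all new letters were inserted directly before $u$. They therefore join the arc of $f$ that contains $u$, as required. The tree of $v$ is symmetric.

To cut $e$, rotate its tour to read $eXeY$, and return $X$ and $Y$. These are tours, since the arcs of each remaining edge lose exactly the letters that leave its tree.

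Both operations break a word only next to the edge involved or one of its endpoints. So mark the letters of all edges in the sequence and of their endpoints. By scanning, divide each word containing a mark into \emph{blocks}: single marked letters and maximal runs of unmarked letters. There are $O(S)$ blocks, and no operation breaks one.

One machine gathers the marked letters and the address and length of each block. It performs the whole sequence, treating blocks as letters, and names each resulting word after a marked vertex in it. It then knows the new address of every block and of every new letter. Each surviving letter looks up the address of its block and adds its own offset.
\end{proof}

\subsection{Building the tours.}
\begin{lemma}\label{lem:build}
Tours of a given forest can be computed in $O(\log n)$ steps.
\end{lemma}

\begin{proof}
We follow Tarjan and Vishkin~\cite{TV}. For each vertex $v$, form a cyclic list containing $v$ and a copy $(v,e)$ of each incident edge $e$. Let the successor of $v$ be the next item of this list. For $e=uv$, let the successor of $(u,e)$ be the item after $(v,e)$ in the list of $v$. By induction on the size of the side of $e$ containing $v$, the walk from $(u,e)$ passes once through every item of that side and then reaches $(v,e)$. Hence the cycles of the successor map are tours. With $O(\log n)$ steps of pointer doubling, each letter learns the smallest vertex on its cycle and its distance from that vertex.
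\end{proof}

\section{Batch Dynamic Minimum Spanning Forest.}
\begin{theorem}\label{thm:main}
The Batch Dynamic Minimum Spanning Forest problem has a deterministic \MPC{} algorithm with local memory $O(n^\alpha)$ and total memory $O(m+n)$ that uses
\begin{itemize}
\item $O(\frac1\alpha\log n)$ rounds on the initial graph,
\item $O(\frac1\alpha)$ rounds for each batch of $k=O(n^\alpha)$ updates.
\end{itemize}
\end{theorem}

\begin{proof}
Between batches we store the edges of $G$ and the tours of $F=\MSF(G)$.

\paragraph{Preprocessing}
Awerbuch and Shiloach~\cite{AS} compute a minimum spanning forest deterministically in $O(\log n)$ time on a priority CRCW PRAM with $O(m+n)$ processors and memory cells. A parallel read is a lookup, and a parallel write is a minimum over priorities, keyed by address. So we obtain $F$, and then its tours by Lemma~\ref{lem:build}, in $O(\log n)$ steps.

\paragraph{Removing all updated edges}
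Gather the batch on one machine. Let $U$ be the set of edges that it inserts or deletes, so $|U|\le k$. (An edge that returns with a different weight has a different name and counts as another edge.) Put $G^-=G\setminus U$. Then $G_x=G^-\cup U_x$ for sets $U_x\subseteq U$, all of which this machine knows once it has looked up $U_0=U\cap G$.

We first compute $F^-=\MSF(G^-)$. Cut the edges of $F\cap U$. By Fact~\ref{fact}(b) and~(c),
\[
F^-=(F\setminus U)\cup\MSF\bigl(G^-/(F\setminus U)\bigr).
\]
The contracted graph is obtained by looking up tour names. Every edge of $G$ has both endpoints in one tree of $F$, so the non-loop edges of the contracted graph touch only pieces of trees that were cut. There are at most $2k$ such pieces. Theorem~\ref{thm:static} therefore finds the at most $2k$ missing edges. We link them and obtain the tours of $F^-$.

\paragraph{Finding the edges that may be displaced}
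Next we show that only $O(k)$ edges of $F^-$ can be affected by adding edges of $U$.

\begin{lemma}\label{lem:evict}
In $O(1)$ steps we can find a set $Z\subseteq F^-$ of at most $4k$ edges such that $F^-\setminus Z\subseteq\MSF(F^-\cup U)$.
\end{lemma}

\begin{proof}
Call the at most $2k$ endpoints of edges of $U$ \emph{terminals}. For $e\in F^-$, let $T(e)$ be the set of terminals written between the two copies of $e$ in its stored word. These are the terminals on one side of $e$. For every nonempty set that occurs as $T(e)$, put into $Z$ the heaviest edge with that set.

By the tour property, the copies of two edges never interleave, so any two sets $T(e)$ are nested or disjoint. Such a family on at most $2k$ points has at most $4k$ distinct nonempty members. Hence $|Z|\le 4k$. To compute $Z$, concatenate the words and count the terminals before each letter. If the copies of $e$ receive counts $a\le b$, then $T(e)$ consists of the terminals numbered $a+1,\dots,b$. So $Z$ is given by a maximum with key $(a,b)$ over the edges with $a<b$.

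Now let $e\in F^-\setminus Z$ lie on a cycle of $F^-\cup U$. The cycle uses an edge of $U$, so its maximal subpath $P$ that contains $e$ and stays in $F^-$ ends in two terminals. An edge $f\in F^-$ lies on $P$ exactly when $T(f)$ contains precisely one of these two terminals. Thus $T(e)\ne\emptyset$, and the edge $f\in Z$ with $T(f)=T(e)$ also lies on $P$. Since $f>e$, the edge $e$ is not the heaviest on the cycle.
\end{proof}

\paragraph{Producing the output}
Cut the edges of $Z$, leaving the forest $K=F^-\setminus Z$. By Lemma~\ref{lem:evict} and Fact~\ref{fact}(b), we have $K\subseteq\MSF(F^-\cup U_x)$ for every $x$. Fact~\ref{fact}(a) and~(c) now give
\[
\MSF(G_x)=\MSF(F^-\cup U_x)=K\cup M_x,\qquad\text{where } M_x=\MSF\bigl((Z\cup U_x)/K\bigr).
\]
The machine holding the batch gathers the at most $5k$ edges of $Z\cup U$, together with the tour names of their endpoints. It computes $M_0,M_1,\dots,M_k$ locally, one after another.

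By Fact~\ref{fact}(a), the minimum spanning forests of two graphs that differ in one edge differ by at most one removal and one addition. For each $x$, the machine appends these changes from $M_{x-1}$ to $M_x$ to the output, and sets $y_x$ to the current length of the list. The output has size $O(k)$ and meets the requirement of Section~\ref{sec:problem}. Finally, linking the edges of $M_k$ gives the tours of $\MSF(G_k)$, and adding $U_k$ to $G^-$ gives the new graph.

The batch used Theorem~\ref{thm:static} once, Lemma~\ref{lem:evict} once, and Lemma~\ref{lem:edit} four times. This is $O(1)$ steps, or $O(1/\alpha)$ rounds.
\end{proof}

\section{Batch Dynamic 2-Edge Connected Components.}
\begin{theorem}\label{thm:2ec}
Within the bounds of Theorem~\ref{thm:main}, one can deterministically maintain the set of bridges, together with vertex labels that are equal exactly for vertices of the same 2-edge connected component.
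\end{theorem}

\begin{proof}
Maintain the tours of a spanning forest $F$ by Theorem~\ref{thm:main}. After each batch we recompute the bridges and labels in $O(1)$ steps. The changes to the set of bridges then follow by a lookup. Concatenate the stored words, and let $\pi(v)$ be the position of a vertex $v$.

\paragraph{Finding the bridges}
Every bridge lies in $F$. Suppose that the copies of $e\in F$ have positions $a<b$, and let $W=\{v: a<\pi(v)<b\}$, the vertex set of one side of $e$. Then $e$ is a bridge exactly when no edge of $G\setminus F$ leaves $W$. As in the randomized tests of~\cite{PT,NO}, we use sums in which the edges inside $W$ cancel. For $j=1,2$, let
\[
\sigma_j(W)=\sum_{u\in W}\ \sum_{v:\,uv\in G\setminus F}\bigl(\pi(v)^j-\pi(u)^j\bigr).
\]
The inner sums do not depend on $e$ and have $O(\log n)$ bits, so two prefix sums give these values for all $e$ at once. With $g(t)=(t-a)(t-b)$, cancellation gives
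\[
\sigma_2(W)-(a+b)\,\sigma_1(W)=\sum_{\substack{uv\in G\setminus F\\ u\in W,\ v\notin W}}\bigl(g(\pi(v))-g(\pi(u))\bigr).
\]
Every term on the right is positive, because $g(\pi(u))<0<g(\pi(v))$. Hence $e$ is a bridge if and only if the left-hand side is zero.

\paragraph{Assigning the labels}
Read the two copies of each bridge as an opening and a closing bracket. These pairs are properly nested. Two vertices of one tree are in the same 2-edge connected component exactly when no bridge separates them, that is, when the same pairs enclose them. So we label each vertex by its innermost enclosing bridge, or by the name of its tour if there is none.

A prefix sum gives the nesting depth just after each letter. For a vertex of positive depth, the required bridge is the last preceding opening bracket of the same depth. Sorting the vertices and opening brackets by depth and then by position, followed by a scan, finds it.
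\end{proof}

\end{document}
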